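\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\tO}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}

\title{Classification of touch-down profiles\\
for a nonlocal MEMS model with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the model of a MEMS device with inertia and capacitive control,
\[
\varepsilon^2u_{tt}+\beta u_t=u_{xx}
+\frac{\lambda}{(1-u)^2\left(1+\gamma\int_\Omega\frac{dx}{1-u}\right)^2},
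\qquad u<1,
\]
on a bounded interval $\Omega$. We show that the nonlocal integral diverges at
every finite-time touch-down, and we classify all the smooth solutions which
reach the plate with nonzero speed. Either the speed stays bounded and the
final profile has a degenerate zero, or there are finitely many touch-down
points $a$, at each of which
\[
1-u(a,t)\sim\theta^*(T-t)\,|\ln(T-t)|^{\frac7{12}+\frac{\ln2}2}\,
\exp\sqrt{\tfrac13|\ln(T-t)|}.
\]
In the second case we also find the intermediate and final profiles, and we
prove that this case is open and dense among such solutions. No symmetry and
no closeness to a profile are assumed. The proof has two steps: \emph{a
trapping argument for a Wronskian}, and \emph{a reduction to ordinary
differential equations}.
\end{abstract}

\section{Introduction.}

This paper deals with the collapse of the elastic membrane of an electrostatic
Micro-Electro-Mechanical System (MEMS). A voltage source pulls the membrane
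towards a rigid plate, and a capacitor is placed in series with the device in
order to stabilize it; see Pelesko and Triolo \cite{PT}. In one space
dimension, the deflection $u$ solves
\begin{equation}\label{mems}
\left\{\begin{aligned}
&\varepsilon^2u_{tt}+\beta u_t=u_{xx}
 +\frac{\lambda}{(1-u)^2(1+\gamma\,\cC(t))^2},&&x\in\Omega,\ t>0,\\
&u=0,&&x\in\partial\Omega,\ t>0,\\
&(u,u_t)=(u_0,u_1),&&x\in\Omega,\ t=0,
\end{aligned}\right.
\qquad \cC(t)=\int_\Omega\frac{dx}{1-u}.
\end{equation}
Here $\Omega$ is a bounded open interval, $\varepsilon,\lambda,\gamma>0$ and
$\beta\ge0$. The plate lies at $u=1$. The integral $\cC$ is the capacitance of
the device, and the voltage across the gap is proportional to
$(1+\gamma\cC)^{-1}$.

Let $\mathcal X\subset C^3(\bar\Omega)\times C^2(\bar\Omega)$ be the set of
compatible data with $u_0<1$, with the induced topology. Compatible means that
$u,u_t,u_{tt},u_{ttt}$, computed at $t=0$ from the data and the equation,
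vanish on $\partial\Omega$. The standard iteration on d'Alembert's formula
gives a unique maximal $C^3$ solution. It depends continuously on the data, in
both time directions, and it can be continued as long as the gap
\[
m(t)=\min_{\bar\Omega}\,(1-u(\cdot,t))
\]
stays away from zero. If the maximal time $T$ is finite, we say that $u$
\emph{touches down}. In that case $u(t)$ converges uniformly to a final profile
$u^*$, and the set $K=\{u^*=1\}$ of touch-down points is a nonempty compact
subset of $\Omega$ (see Section \ref{ss-form}). We call the touch-down
\emph{non-grazing} if the plate is reached with nonzero speed, that is,
\begin{equation}\label{ng}
\liminf_{t\to T}\frac{m(t)}{T-t}>0 .
\end{equation}

Most results on the shape of touch-down concern the parabolic limit
$\varepsilon=0$, $\beta=1$. Merle and Zaag \cite{MZ} constructed a stable
profile when $\gamma=0$. For $\gamma>0$, Guo, Hu and Wang \cite{GHW} gave
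quenching criteria, and Guo and Hu \cite{GH} studied the rate. Duong and Zaag
\cite{DZ} then constructed, in every dimension, a solution with
\[
m(t)\sim c\,(T-t)^{\frac13},\qquad
1-u^*(x)\sim c'\left[\frac{|x-a|^2}{|\ln|x-a||}\right]^{\frac13}.
\]
A key point of their proof is that $\cC$ stays bounded, so that the capacitor
only changes the constants. Boughrara \cite{B} has constructed a solution of a
parabolic variant with critical exponents.

Much less is known for $\varepsilon>0$, although this is the physical model
from which \cite{DZ} starts. Conditions for global existence and for
touch-down were given by Kavallaris, Lacey, Nikolopoulos and Tzanetis
\cite{KLNT1} and by Guo and Huang \cite{GHu}. For the local equation
($\gamma=0$), touch-down goes back to Chang and Levine \cite{CL}, and formal
expansions lead to the rate $(T-t)^{2/3}$ and the profile $|x-a|^{4/3}$
\cite{KLNT2,GHL}. To our knowledge, the rate and the profile of an isolated
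touch-down have not been determined for any solution of \eqref{mems}.

We show that, with inertia, the capacitor is never a perturbation and produces
a new touch-down law. Our main result covers all the non-grazing solutions.

\begin{theorem}[Classification of touch-down]\label{th1}
Let $u$ be a solution of \eqref{mems}, with data in $\mathcal X$, which touches
down at time $T$. Then $\cC(t)\to\infty$ as $t\to T$. If \eqref{ng} holds,
exactly one of the following cases occurs.

\smallskip\noindent
{\rm(A)} The velocity $u_t$ is bounded near $K\times\{T\}$, and there is
$a\in K$ such that $1-u^*(x)=O(|x-a|^{3-\delta})$ for every $\delta>0$.

\smallskip\noindent
{\rm(B)} The set $K$ is finite, and the following holds.
\begin{itemize}
\item[(i)] The rate: there is $\theta^*>0$ such that, for every $a\in K$, as
$t\to T$,
\begin{equation}\label{rate}
1-u(a,t)\sim m(t)\sim\theta^*(T-t)\,|\ln(T-t)|^{\frac7{12}+\frac{\ln2}2}\,
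\exp\sqrt{\tfrac13|\ln(T-t)|},
\end{equation}
and $u_t(a,t)\sim m(t)/(T-t)\to\infty$.
\item[(ii)] The intermediate profile: there are weights $\omega_a>0$, with
$\sum_{a\in K}\omega_a=1$, such that for $t$ close to $T$,
\begin{equation}\label{inter}
\left\|\frac{m(t)}{1-u(\cdot,t)}
-\sum_{a\in K}\left(1+\frac{|\cdot-a|^2}{\omega_a^2\,\ell(t)^2}\right)^{-1}
\right\|_{L^\infty(\Omega)}\le\frac{C}{\sqrt{|\ln(T-t)|}},
\end{equation}
where
$\displaystyle\ell(t)=\frac{\sqrt\lambda}{\pi\gamma\varepsilon}\,
\big(12|\ln(T-t)|\big)^{\frac14}\,\frac{T-t}{\sqrt{m(t)}}$.
\item[(iii)] The final profile: for every $a\in K$ there is $\theta_a>0$ such
that, as $x\to a$,
\begin{equation}\label{final}
1-u^*(x)\sim\theta_a\,|x-a|^2\,\big|\ln|x-a|\big|^{\frac23+\ln2}\,
\exp\sqrt{\tfrac83\big|\ln|x-a|\big|}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Since $\cC\to\infty$, the voltage across the gap vanishes at every touch-down.
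Thus the regime of bounded capacitance found in \cite{DZ} is impossible for
\eqref{mems}, however small $\varepsilon>0$ is. In case (B), the membrane
nevertheless hits the plate with infinite speed.
\end{remark}

\begin{remark}
The exponents in \eqref{rate} and \eqref{final} depend neither on the data nor
on $\varepsilon,\beta,\lambda,\gamma,\Omega$. Corrections of the form
$\exp(c\sqrt{|\ln(T-t)|})$ are known for the planar Keller--Segel system
\cite{RS}, where they come from a concentrating steady state. No steady state
is involved here.
\end{remark}

Our second result says that (B) is the typical case.

\begin{theorem}[Stability and density]\label{th2}
Let $\mathcal N\subset\mathcal X$ be the set of data which lead to a
non-grazing touch-down, and let $\mathcal U\subset\mathcal N$ be the set of
data which lead to case {\rm(B)}. Then $\mathcal N$ and $\mathcal U$ are open
in $\mathcal X$, and $\mathcal U$ is dense in $\mathcal N$. For all values of
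the parameters, the data in $\mathcal U$ with a single touch-down point $a$
form a nonempty open set, on which $T$ and $a$ are continuous.
\end{theorem}

\begin{remark}[Open questions]
When \eqref{ng} fails, we prove only that $\cC\to\infty$. We do not know
whether grazing occurs, nor whether the grazing data are nowhere dense. Our
proofs also use one space dimension in an essential way.
\end{remark}

Section \ref{s2} derives the law formally and sets up the problem. Section
\ref{s3} proves both theorems, assuming four propositions. Two of them are
proved in Section \ref{s4}, and the other two in the appendices.

\section{Setting of the problem}\label{s2}

\subsection{The main idea}

The computation in this subsection is formal. Suppose that
$1-u\approx G(t)+\Phi(t)x^2$ near a touch-down point. Then
$\cC\approx\pi(G\Phi)^{-1/2}$. Neglecting tension and damping, we find
\begin{equation}\label{formal}
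G''=-\frac{\alpha}{G^2},\qquad \Phi''=\frac{2\alpha}{G^3}\,\Phi,\qquad
\alpha=c\,G\Phi .
\end{equation}
Put $s=-\ln(T-t)$, $Y=G/(T-t)$ and $\eta=c\,\Phi/Y^2$. If $\eta$ is small and
varies slowly, then $\frac{d}{ds}\ln Y\approx\eta+\eta^2$ and
$\frac d{ds}\ln\Phi\approx2\eta-4\eta^2$. The linear terms cancel in
$\Phi/Y^2$, so the physical exponents are exactly critical. What remains is
$\frac{d\eta}{ds}\approx-6\eta^3$, which gives $\eta\approx(12s)^{-1/2}$ and
$\ln Y\approx\sqrt{s/3}$.

Our starting point is that \eqref{formal} survives for \emph{every} solution as
a system of inequalities, in which $G$ is the minimal gap and $\Phi$ is an
upper bound for the curvature. The Wronskian of $G$ and $\Phi^{-1/2}$ is then
almost increasing, and defines a trapping region. This region plays the role of
the shrinking set of \cite{MZ,DZ}, but we show that every non-grazing solution
enters it. For that step we compare a derivative of the solution with $u_t$,
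using the positivity of d'Alembert's kernel. This idea comes from Caffarelli
and Friedman \cite{CF}.

\subsection{Formulation of the problem}\label{ss-form}

Let $u$ touch down at time $T$. After rescaling time we may assume that
$\varepsilon=1$, and we call $2\kappa$ the new damping coefficient. Set
\[
v=e^{\kappa t}(1-u),\qquad g(t)=\min_{\bar\Omega}v(\cdot,t),\qquad
I(t)=\int_\Omega\frac{dx}{v},\qquad
\alpha(t)=\frac{\lambda e^{3\kappa t}}{(1+\gamma e^{\kappa t}I)^2}.
\]
With $\Box=\partial_t^2-\partial_x^2$, $F=\alpha v^{-2}$ and
$P=2\alpha v^{-3}+\kappa^2$, we have
\begin{equation}\label{eqv}
\begin{gathered}
\Box v=\kappa^2v-F,\qquad \Box v_x=Pv_x,\qquad
\Box v_{xx}=Pv_{xx}-6\alpha v^{-4}v_x^2,\\
\Box v_{xxx}=Pv_{xxx}-18\alpha v^{-4}v_xv_{xx}+24\alpha v^{-5}v_x^3 .
\end{gathered}
\end{equation}
The energy
$\frac12\int_\Omega(u_t^2+u_x^2)\,dx+\frac{\lambda}{\gamma(1+\gamma\cC)}$ is
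nonincreasing. Hence $v_t$ and $v_x$ are bounded in $L^2(\Omega)$, and by
interpolation $v\in C^{1/2}(\bar\Omega\times[0,T])$. In particular
$\alpha$ is comparable to $I^{-2}$, and $K=\{v(\cdot,T)=0\}$ is a nonempty
compact subset of $\Omega$.

We write $\tau=T-t$ and $s=-\ln\tau$. A prime denotes $d/dt$ and a dot denotes
$d/ds$. We write $f=O^*(h)$ if $|f|\le C_\delta\tau^{-\delta}h$ for every
$\delta>0$.

Fix $d_0\in(0,1)$ such that $v$ oscillates by at most $\frac14$ on every
space-time square of side $4d_0$. By the energy bound, the same $d_0$ can be
used for all nearby solutions. Fix $t_0\in[0,T)$ with $\tau_0=T-t_0<d_0$. From
now on $t\ge t_0$. The minimum points of $v(\cdot,t)$ then lie in
$\Omega_0=\{x\in\Omega:\dist(x,\partial\Omega)\ge4d_0\}$, and $v\ge\frac34$
outside $\Omega_0$. The trapezoids
\[
Q_j=\{(x,t)\in\bar\Omega\times[t_0,T):\
\dist(x,\partial\Omega)\ge jd_0+t-t_0\},\qquad j=0,1,
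\]
are \emph{past-closed}: they contain the backward light cone of each of their
points, down to the initial time. If $\Box z=S$, then in $Q_0$
\[
z=z^0+\cD[S],\qquad z_t=z^0_t+\cL[S],
\]
where $z^0$ is the free wave with the data of $z$ at time $t_0$, and
\[
\cD[S](x,t)=\frac12\int_{t_0}^t\int_{|y-x|\le t-t'}S(y,t')\,dy\,dt',\qquad
\cL[S](x,t)=\frac12\sum_\pm\int_{t_0}^tS\big(x\pm(t-t'),t'\big)\,dt'.
\]
Also $(\partial_t\mp\partial_x)(z_t\pm z_x)=S$. The free wave $v^0$ is bounded
in $C^3(Q_0)$.

Let $G_*=g$, and let $G_a=v(a,\cdot)$ for $a\in K$. For
$\bullet\in\{*\}\cup K$ we define
\[
P_\bullet=\frac{2\alpha}{G_\bullet^3}+\kappa^2,\qquad
\Phi_\bullet''=P_\bullet\Phi_\bullet,\quad\Phi_\bullet(t_0)=1,\quad
\Phi_\bullet'(t_0)=0,
\]
\[
Y_\bullet=\frac{G_\bullet}{\tau},\qquad
\eta_\bullet=\frac{\tau^2\alpha}{G_\bullet^3},\qquad
\mu_\bullet=\frac{\dot\Phi_\bullet}{\Phi_\bullet}\ge0 .
\]
Then
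\begin{equation}\label{ric}
\dot\mu_\bullet+\mu_\bullet+\mu_\bullet^2=2\eta_\bullet+\kappa^2\tau^2 .
\end{equation}

\begin{lemma}[Comparison]\label{comp}
Consider continuous functions on a past-closed set, and a constant $b\ge0$.
\begin{itemize}
\item[(i)] If $q\ge0$, $z\le b+\cD[qz]$ and $Z\ge b+\cD[qZ]$, then $z\le Z$.
\item[(ii)] If $|z|\le b+\cD[P_\bullet|z|+E]$ with $E=E(t)\ge0$, then
$|z|\le\Phi_\bullet(t)\big(b+\int_{t_0}^t\tau E\,\Phi_\bullet^{-1}\,dt'\big)$.
\end{itemize}
The same holds if the integrals start from a later time.
\end{lemma}

\begin{proof}
Item (i) follows by iterating a Volterra operator with nonnegative kernel. In
(ii), it gives $|z|\le Z(t)$, where $Z''=P_\bullet Z+E$ and $(Z,Z')=(b,0)$ at
the initial time. Since $(Z'\Phi_\bullet-Z\Phi_\bullet')'=E\Phi_\bullet$ and
$\Phi_\bullet\ge1$ is nondecreasing, we have
$(Z/\Phi_\bullet)'\le\int^tE\,\Phi_\bullet^{-1}$. One more integration gives
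the claim.
\end{proof}

The next lemma is the one-sided form of \eqref{formal}.

\begin{lemma}[One-sided bounds]\label{basic}
For every solution which touches down,
\begin{gather}
v_t+|v_x|\le M\ \text{ and }\ v_{xx}\le M\Phi_*\ \text{ in }Q_0,\qquad
v_x^2\le C\Phi_*v\ \text{ in }Q_1,\label{b1}\\
\alpha\le Cg\Phi_*,\qquad
g''\le-\frac{\alpha}{g^2}+C\Phi_*\ \text{ in the sense of distributions},
\label{b2}\\
\tau^2\min_{[T-\frac34\tau,\,T-\frac12\tau]}\alpha\le C\,(g(t)+\tau)^3 .
\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $\Box v\le C$. The second follows from
$\Box v_{xx}\le Pv_{xx}$ and Lemma \ref{comp}(i). In $Q_1$, for $|h|\le d_0$,
we thus have
\[
0\le v(x+h,t)\le v+hv_x+\tfrac12M\Phi_*h^2 .
\]
The choice $|h|=c(v/\Phi_*)^{1/2}$ gives the third bound. At a minimum point,
the same inequality shows that $v\le2g$ on an interval of length
$c(g/\Phi_*)^{1/2}$. Hence $I\ge c(g\Phi_*)^{-1/2}$, which bounds $\alpha$.

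The function $g$ is locally semiconcave, so the singular part of $g''$ is
nonpositive. At almost every $t$ we have $g''(t)\le v_{tt}(x,t)$, where $x$ is
a minimum point. This completes \eqref{b2}.

Finally, integrate $\Box v=\kappa^2v-F$ over the characteristic square with
bottom $(x,t)$ and top $(x,T)$, where $x$ is a minimum point. By \eqref{b1},
$0\le v\le g(t)+M\tau$ on this square. So $\iint F\le C(g(t)+\tau)$, and
\eqref{b3} follows.
\end{proof}

\section{The proof of the main results assuming technical details}\label{s3}

We first introduce the trapping condition and derive its consequences. We then
state what happens near a touch-down point, and conclude.

\subsection{The trapping condition}

With $g'$ understood as the right derivative, consider the Wronskian
\[
W=g\,(\Phi_*^{-1/2})'-g'\,\Phi_*^{-1/2}
=\Phi_*^{-1/2}\big(-g'-\tfrac12\mu_*Y_*\big).
\]
We have
$(\Phi_*^{-1/2})''=(-\frac12P_*+\frac34\mu_*^2\tau^{-2})\Phi_*^{-1/2}$. When we
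use \eqref{b2}, the terms containing $\alpha$ cancel, and we get
\begin{equation}\label{W}
W'\ge\frac3{4\tau}\,\mu_*^2\,Y_*\Phi_*^{-1/2}-C_0\Phi_*^{1/2}
\end{equation}
for some constant $C_0>0$.

\begin{definition}
The solution is \emph{trapped} at time $t_1$ if
$W(t_1)>\sqrt{8C_0\,g(t_1)}$.
\end{definition}

\begin{proposition}[Entering the trap]\label{enter}
A non-grazing solution is trapped at some times $t_1$, arbitrarily close to
$T$, at which $g$ is differentiable.
\end{proposition}

The proof is given in Appendix \ref{appA}.

\begin{proposition}[Estimates in the trap]\label{trap}
A non-grazing solution satisfies
\begin{equation}\label{t1}
g\ge c\tau,\qquad \Phi_*=O^*(1),\qquad \alpha=O^*(\tau),\qquad
|v_t|+|v_x|=O^*(1)\ \text{ in }Q_0,
\end{equation}
\begin{equation}\label{t2}
\mu_*(s)\to0,\qquad\int_s^{s+1}\eta_*\,d\sigma\to0\qquad
\text{as }s\to\infty .
\end{equation}
All solutions with nearby data are non-grazing, and satisfy \eqref{t1} with
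uniform constants. Their touch-down time depends continuously on the data.
\end{proposition}

\begin{proof}
Take $t_1$ from Proposition \ref{enter} and put $w_0=W(t_1)/2$. As long as
$W\ge w_0$, we have $-g'\ge w_0\Phi_*^{1/2}$, and therefore
\[
C_0\int_{t_1}^t\Phi_*^{1/2}\,dt'\le\frac{C_0\,g(t_1)}{w_0}<\frac{w_0}2 .
\]
By \eqref{W}, the inequality $W\ge w_0$ persists for all $t\ge t_1$. More
precisely,
\[
W\ge H(s):=w_0+\frac34\int_{s_1}^s\mu_*^2\,Y_*\Phi_*^{-1/2}\,d\sigma .
\]
Thus $-g'\ge H\Phi_*^{1/2}$, and the right-hand side is nondecreasing.
Integration over $[t,T]$ gives $Y_*\Phi_*^{-1/2}\ge H\ge w_0$. We insert this
in the definition of $H$ and use \eqref{b2}:
\begin{equation}\label{etaE}
\eta_*\le\frac{C\Phi_*}{Y_*^2}\le\frac{C}{(1+E(s))^2},\qquad
E(s)=\int_{s_1}^s\mu_*^2\,d\sigma .
\end{equation}
By \eqref{ric}, $\mu_*$ is bounded and Lipschitz in $s$.

Let $\delta>0$. Choose $\Lambda$ such that \eqref{etaE} gives
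$2\eta_*\le\delta$ when $E\ge\Lambda$. While $E\le\Lambda$, we have
$\int_{s_1}^s\mu_*\le\delta s+\Lambda/\delta$. Afterwards,
$\dot\mu_*+\mu_*\le\delta+\kappa^2\tau^2$. Hence
$\ln\Phi_*\le\delta s+C_\delta$, that is, $\Phi_*=O^*(1)$. Then
$F\le C\Phi_*/g=O^*(\tau^{-1})$, which bounds $v_t\pm v_x$. So $g=O^*(\tau)$
and $\alpha=O^*(\tau)$.

If $E\to\infty$, then $\eta_*\to0$, and $\mu_*\to0$ by \eqref{ric}. Otherwise
$\mu_*$ is Lipschitz and square integrable, so again $\mu_*\to0$. Integrating
\eqref{ric} over $[s,s+1]$ completes \eqref{t2}.

Now let $\tilde v$ be a nearby solution, with maximal time $\tilde T$. The
proofs of \eqref{b1} and \eqref{b2} do not use touch-down. So these bounds, and
the inequality $\tilde W'\ge-C_0\tilde\Phi_*^{1/2}$, hold for
$t<\min(\tilde T,t_0+d_0)$, with constants that we may take uniform from the
start. Since $g$ is differentiable at $t_1$, we have $v_t=g'(t_1)$ at all
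minimum points of $v(\cdot,t_1)$. Hence $\tilde g'(t_1)$ is close to $g'(t_1)$,
and $\tilde v$ is trapped at $t_1$. As above, $-\tilde g'\ge\tilde w_0$ after
$t_1$. If $t_1$ was chosen close enough to $T$, this forces
\[
\tilde T\le t_1+\big(\tilde g(t_1)/2C_0\big)^{1/2}<t_0+d_0 .
\]
The proof of \eqref{t1} therefore applies to $\tilde v$, with uniform
constants. Finally, for each fixed $t\in(t_1,T)$ and close enough data, we have
$t<\tilde T\le t+\tilde g(t)/\tilde w_0$. This gives the continuity.
\end{proof}

\subsection{Behavior near a touch-down point}

The two cases of Theorem \ref{th1} are separated by the sign of a renormalized
curvature $c_a$.

\begin{proposition}[The curvature at a touch-down point]\label{curv}
Consider a non-grazing solution. For every $a\in K$ there is $c_a\in\mathbb R$
such that
\begin{equation}\label{ca}
v_{xx}(a,t)=c_a\Phi_a(t)+O^*(\tau).
\end{equation}
\begin{itemize}
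\item[(i)] If $c_a\le0$, then $v=O^*(\tau+|x-a|^3)$ for $|x-a|\le\tau_0$, and
$\alpha=O^*(\tau^{4/3})$.
\item[(ii)] If $c_a\ge c>0$, then $v(x,T)>0$ for $0<|x-a|\le d_1$, where
$d_1=d_1(c)>0$.
\end{itemize}
All the constants are uniform in $a$ and for nearby data.
\end{proposition}

\begin{proposition}[The touch-down law]\label{law}
If a solution is non-grazing and $c_a>0$ for all $a\in K$, then {\rm(B)} holds.
\end{proposition}

\begin{proposition}[Preparation of initial data]\label{dense}
The data of a non-grazing solution in case {\rm(A)} lie in the closure of
$\mathcal U$. Moreover, some element of $\mathcal U$ has a single touch-down
point.
\end{proposition}

The first two are proved in Section \ref{s4}. The third, which is needed only
for Theorem \ref{th2}, is proved in Appendix \ref{appB}.

\subsection{The conclusion of Theorem \ref{th1}}

Testing \eqref{eqv} with a cut-off function of $x$ shows that $F$ is integrable
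on $\Omega_0\times(t_0,T)$. By \eqref{b1} and the energy bound,
\[
\Big(\frac1I\Big)'=\frac1{I^2}\int_\Omega\frac{v_t}{v^2}\,dx
\le C+C\int_{\Omega_0}F\,dx .
\]
So $1/I$ has a limit as $t\to T$. If \eqref{ng} fails, then
$\liminf\alpha=0$ by \eqref{b3}. If it holds, then $\alpha\to0$ by \eqref{t1}.
In both cases the limit is zero, and $\cC\to\infty$.

Assume \eqref{ng}. If all the $c_a$ are positive, Proposition \ref{law} gives
(B). If some $c_a\le0$, then $F=O^*(\tau^{-2/3})$, so $v_t$ is bounded in
$Q_0$. Using $v(x,T)\le v(x,t)+M\tau$ with $\tau=|x-a|^3$, we also get
\begin{equation}\label{flat}
v(x,T)\le C_\delta|x-a|^{3-\delta}.
\end{equation}
This is (A). The two cases exclude each other, since the speed is unbounded in
(B).\qed

\subsection{The conclusion of Theorem \ref{th2}}

By Proposition \ref{trap}, $\mathcal N$ is open and $T$ is continuous on it.
Consider data converging to an element of $\mathcal U$, and touch-down points
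$\tilde a$ of the corresponding solutions $\tilde v$. By the uniform H\"older
bound, along a subsequence $\tilde a\to a\in K$. By \eqref{ca},
\[
\big|\tilde c_{\tilde a}
-\tilde v_{xx}(\tilde a,t)/\tilde\Phi_{\tilde a}(t)\big|
\le C(\tilde T-t)^{1/2}.
\]
Passing to the limit for fixed $t<T$, and then letting $t\to T$, we find
$\tilde c_{\tilde a}\to c_a>0$. So $\mathcal U$ is open. By Proposition
\ref{curv}(ii), $\tilde v$ has at most one touch-down point near each $a\in K$.
Hence single-point touch-down is an open condition in $\mathcal U$, and the
point depends continuously on the data. Proposition \ref{dense} gives the
remaining claims.\qed

\section{Reduction to ordinary differential equations}\label{s4}

In this section the solution is non-grazing. We fix $a\in K$, put $d=|x-a|$,
and write $G,\Phi,Y,\eta,\mu$ for $G_a,\Phi_a,Y_a,\eta_a,\mu_a$. Note that
$\Phi\le\Phi_*$, $\eta\le\eta_*$, $\mu\le\mu_*$ and $c\le Y=O^*(1)$.

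\subsection{A priori estimates}

Here we prove Proposition \ref{curv}. We use only \eqref{b1}, \eqref{t1} and
the $C^3$ bound on $v^0$, so the constants are uniform.

\begin{lemma}\label{ode}
Suppose that $h'=f+\int_{t_0}^tP_ah\,dt'$ with $f=O^*(1)$. Then
$h=c\,\Phi+O^*(\tau)$ for some $c\in\mathbb R$.
\end{lemma}

\begin{proof}
The function $Z=\Phi\int_{t_0}^tP_ah-h\Phi'$ satisfies $Z'=-f\Phi'$ and
$Z(t_0)=0$. So $Z=O^*(1)$, and $(h/\Phi)'=(f\Phi+Z)/\Phi^2=O^*(1)$. We
integrate over $[t,T]$.
\end{proof}

\noindent\emph{Step 1: The second derivative.}
In $Q_1$ we have $\alpha v^{-4}v_x^2\le C\alpha\Phi_*g^{-3}=O^*(\tau^{-2})$.
By \eqref{eqv} and Lemma \ref{comp}(ii),
\begin{equation}\label{vert}
v_{xx}=O^*(1),\qquad v_{tt}=-\frac{\alpha}{v^2}+O^*(1)\qquad\text{in }Q_1 .
\end{equation}

\noindent\emph{Step 2: The first derivative.}
The set $\Gamma=\{d\le2\tau\}\subset Q_1$ is past-closed. In $\Gamma$ we find
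successively
\[
v=O^*(\tau),\qquad v_x=O^*(\tau^{1/2}),\qquad v-G=O^*(\tau^{3/2}),\qquad
P-P_a=O^*(\tau^{-3/2}).
\]
With \eqref{vert}, this gives $Pv_x=P_a\,v_x(a,t)+O^*(\tau^{-1})$ in $\Gamma$.
Since $v_{xt}=v^0_{xt}+\cL[Pv_x]$, Lemma \ref{ode} applies to $v_x(a,\cdot)$.
This function tends to zero and $\Phi\ge1$, so the constant $c$ vanishes. Hence
\begin{equation}\label{vx}
v_x=O^*(\tau+d)\ \text{ in }Q_1,\qquad v_{xt}=O^*(1)\ \text{ in }\Gamma .
\end{equation}

\noindent\emph{Step 3: The third derivative.}
By \eqref{b1}, \eqref{vert} and \eqref{vx}, the last two terms in the equation
for $v_{xxx}$ are $O^*(\tau^{-3}|v_x|)=O^*(\tau^{-2}(1+d/\tau))$. In the
backward cone of a point, $1+d/\tau$ is at most twice its value at that point.
Lemma \ref{comp}(ii), applied in this cone, gives
\begin{equation}\label{vxxx}
v_{xxx}=O^*(1+d/\tau)\qquad\text{in }Q_1 .
\end{equation}
It follows that $\Box v_{xx}=P_a\,v_{xx}(a,t)+O^*(\tau^{-1})$ in $\Gamma$.
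Lemma \ref{ode} now gives \eqref{ca}, and then
\begin{equation}\label{cone}
v_{xx}=c_a\Phi+O^*(\tau),\qquad v_{xxt}=c_a\Phi'+O^*(1)\qquad
\text{in }\Gamma .
\end{equation}

\noindent\emph{Step 4: The case $c_a\le0$.}
Let $\tau\le d\le\tau_0$. At time $T-d$, the backward cone of $(x,t)$ lies in
$\Gamma$. We start d'Alembert's formula for $v_{xx}$ from that time. By
\eqref{cone}, its free part is at most $C_\delta d^{1-\delta}$ in this cone.
Since $\Box v_{xx}\le Pv_{xx}$, we get
$v_{xx}\le C_\delta d^{1-\delta}\Phi_*$. Together with \eqref{cone}, this shows
that $v_{xx}\le O^*(\tau+d)$ for $d\le\tau_0$. Taylor's formula gives
$v=O^*(\tau+d^3)$. Integrating $1/v$ over $\{d\le\min(\tau^{1/3},\tau_0)\}$, we
obtain $\alpha=O^*(\tau^{4/3})$.

\medskip
\noindent\emph{Step 5: The case $c_a>0$.}
Fix $x$ with $d>0$ small, and define the following functions of $t$:
\[
D=v(x,\cdot)-G,\qquad L=\tfrac12c_a\Phi\,d^2,\qquad R=D-L,\qquad X=L/G .
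\]
By \eqref{ca}, \eqref{vx} and \eqref{vxxx},
\begin{equation}\label{taylor}
R=O^*\big(\tau d+d^3+d^4/\tau\big).
\end{equation}
So $|R|\le Cd^{12/5}$ when $d^{3/2}\le\tau\le2d^{3/2}$. By the mean value
theorem, there is a time $t_x$ in this range at which
\begin{equation}\label{tx}
|R|+\tau|R'|\le Cd^{12/5}.
\end{equation}
Since $L'\ge0$, we have $D'(t_x)\ge-Cd^{9/10}$. By \eqref{vert},
\begin{equation}\label{eqD}
D''=\alpha\big(G^{-2}-(G+D)^{-2}\big)+O^*(1).
\end{equation}
Hence $D'\ge-Cd^{9/10}$ as long as $D\ge0$. As
$D(t_x)\ge\frac12c_ad^2-Cd^{12/5}$, we conclude that for $d\le d_1$,
\begin{equation}\label{mono}
D(t)\ge D(t')-Cd^{12/5}>0\qquad\text{whenever }t_x\le t'\le t\le T .
\end{equation}
In particular $v(x,T)>0$. This proves Proposition \ref{curv}.\qed

\medskip
We record one more consequence of Step 5. Subtract $L''=P_aL$ from
\eqref{eqD}. For $t\ge t_x$ we get
\begin{equation}\label{eqR}
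\tau^2R''=\tilde\eta R-\eta L\,n(X)+O^*(\tau^2),\qquad
0\le\tilde\eta\le2\eta,\qquad n(X)=\frac{X(3+2X)}{(1+X)^2}.
\end{equation}
Note that $n(X)\le3\min(X,1)$. With $s_x=-\ln(T-t_x)$, Lemma \ref{comp}(ii) and
\eqref{tx} give
\begin{equation}\label{RL}
\frac{|R|}{L}\le Cd^{2/5}+\int_{s_x}^s\eta\,n(X)\,d\sigma .
\end{equation}

\subsection{The conclusion of the proof of Proposition \ref{law}}

Assume that all the $c_a$ are positive. Then $K$ is compact and discrete, hence
finite.

\medskip
\noindent\emph{Step 1: Slow variation.}
Let $\nu=\dot Y/Y$. By \eqref{ric} and \eqref{vert},
\begin{equation}\label{rics}
\dot\mu+\mu+\mu^2=2\eta+O(e^{-s/2}),\qquad
\dot\nu-\nu+\nu^2=-\eta+O(e^{-s/2}).
\end{equation}
We know that $\mu\to0$, and we claim that $\nu\to0$. By \eqref{t2},
$\dot\nu=\nu(1-\nu)+f$ with $\int_s^{s+1}|f|\to0$. Let $0<\delta<\frac12$. If
$|\nu|\ge\delta$ at some large time, then from that time on $\nu$ keeps its
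sign and $|\nu|\ge\delta/2$. This contradicts $c\le Y=O^*(1)$.

\medskip
\noindent\emph{Step 2: The capacitance to leading order.}
Put $\ell_a=(2G/(c_a\Phi))^{1/2}=\tau^{1/2+o(1)}$ and $y=(x-a)/\ell_a$. Then
$X=y^2$, and for fixed $x$ we have $\dot X/X=1+\mu-\nu\to1$.

If $d\le\tau^{2/3}$, then $X$ and $v/G-1$ are $O(\tau^{1/4})$, by \eqref{vx}.
Otherwise $t>t_x$, and \eqref{RL} and \eqref{t2} show that $R/L\to0$ as
$t\to T$, uniformly for bounded $X$. Thus $v/G\to1+y^2$ locally uniformly in
$y$.

To control large $y$, we reduce $d_1$ if necessary, and let $\hat t>t_x$ be the
time at which $X=1$. We have $L(\hat t)=G(\hat t)$ and $-\dot G/G\to1$. So
\eqref{mono} gives, for $t\ge\hat t$,
\begin{equation}\label{tail}
v(x,t)\ge D(t)\ge\tfrac12G(\hat t)\ge\tfrac12G(t)X(t)^{3/4}
=\tfrac12G(t)|y|^{3/2}.
\end{equation}
By dominated convergence,
\begin{equation}\label{I}
I=\sum_{b\in K}\frac{\ell_b}{G_b}J_b+O(1),\qquad\text{where}\quad
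J_a=\int_{|y|\le d_1/\ell_a}\frac Gv\,dy\to\pi .
\end{equation}

\noindent\emph{Step 3: Comparison of the touch-down points.}
By \eqref{I}, $I\le C\tau^{-1/2}$, so $\alpha\ge c\tau$. The speed
$V=-G'=(1-\nu)Y$ satisfies $V'=\alpha G^{-2}+O^*(1)$. If $V$ were bounded, we
would have $\alpha G^{-2}\ge c/\tau$, a contradiction. Hence
$V\sim Y\to\infty$, and
\[
\int_s^\infty\frac\eta Y\,d\sigma=\int_t^T\frac{\alpha}{G^2Y^2}\,dt'
\le\frac{C}{Y(s)} .
\]
Let $b\in K$. By \eqref{vert}, $|G_a-G_b|''\ge-C\tau^{-1/2}$ in the sense of
distributions. So $|G_a-G_b|'$ is bounded below. Since $G_a-G_b$ vanishes at
$T$, we get $|G_a-G_b|\le C\tau$, and therefore
$|\eta_a-\eta_b|\le C\eta/Y$. By \eqref{ric},
$|\mu_a-\mu_b|\le2\int^se^{\sigma-s}|\eta_a-\eta_b|\,d\sigma$. We conclude
that, for some $C_{ab}>0$,
\begin{equation}\label{ab}
\frac{G_b}{G_a}=1+O\Big(\frac1{Y(s)}\Big),\qquad
\frac{\Phi_b}{\Phi_a}=C_{ab}+O\Big(\frac1{Y(s/2)}\Big).
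\end{equation}
In particular $\ell_a/\sum_b\ell_b$ has a limit $\omega_a>0$. Moreover
$\alpha I^2$ is a positive constant up to $O(\tau^{1/4})$. So \eqref{I} gives,
for some $C_a>0$,
\begin{equation}\label{close}
\eta=C_a\,\frac{\Phi}{Y^2}\,\Big(\frac1\pi\sum_{b\in K}\omega_bJ_b\Big)^{-2}
\Big(1+O\Big(\frac1{Y(s/2)}\Big)\Big).
\end{equation}

\noindent\emph{Step 4: The law to leading order.}
Set $r=C_ae^{\mu+2\nu}\Phi/Y^2$. Then $\eta\sim r$. When we differentiate and
use \eqref{rics}, the terms containing $\eta$ cancel:
\begin{equation}\label{r}
\frac{\dot r}{r}=-\mu^2-2\nu^2+O(e^{-s/2}).
\end{equation}
In particular $\dot r/r\to0$. Up to errors $O(e^{-s/2})$, equations
\eqref{rics} also give
\begin{equation}\label{munu}
\mu(s)=2\int^se^{-\int_\sigma^s(1+\mu)}\eta(\sigma)\,d\sigma,\qquad
\nu(s)=\int_s^\infty e^{-\int_s^\sigma(1-\nu)}\eta(\sigma)\,d\sigma .
\end{equation}
Hence $\mu\sim2r$ and $\nu\sim r$. By \eqref{r}, $\frac d{ds}r^{-2}\to12$, and
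so
\[
r\sim(12s)^{-1/2},\qquad \dot r=O(s^{-3/2}),\qquad \ln Y\sim\sqrt{s/3}.
\]
The errors in \eqref{ab} and \eqref{close} are therefore $O(s^{-2})$.

\medskip
\noindent\emph{Step 5: The first correction to the profile.}
We write $\tO$ for a bound which holds up to a power of $\ln s$. By
\eqref{tail}, the region $|y|\ge s^2$ contributes $O(1/s)$ to $J_a$. The region
$d\le\tau^{2/3}$ was treated in Step 2. Consider then a point $x$ with
$d\ge\tau^{2/3}$ and $X(s)\le s^4$. We have $s_x\ge s/2$, and \eqref{RL} gives
\begin{equation}\label{RL2}
\frac{|R|}L(\sigma)\le Ce^{-s/10}+Cs^{-1/2}\min\big(X(\sigma),\ln s\big),
\qquad s_x\le\sigma\le s .
\end{equation}
So $J_a=\pi+\tO(s^{-1/2})$, and likewise at the other points of $K$. By
\eqref{close} and \eqref{munu},
\begin{equation}\label{first}
\eta=r+\tO(s^{-1}),\qquad\mu=2r+\tO(s^{-1}),\qquad\nu=r+\tO(s^{-1}).
\end{equation}
Next we integrate \eqref{eqR} twice in $t$:
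\[
R(s)=\int_{s_x}^s(1-e^{\sigma-s})\big[\tilde\eta R-\eta L\,n(X)\big](\sigma)
\,d\sigma+O(d^{12/5}).
\]
By \eqref{RL2}, the term $\tilde\eta R$ contributes $L(s)\tO(s^{-1})$. So does
the part of the other term where $s-\sigma\ge\ln^2s$. In the remaining range,
$\eta(\sigma)$, $L(\sigma)$ and $X(\sigma)$ are equal to $r(s)$, $L(s)$ and
$Z=X(s)e^{\sigma-s}$, up to factors $1+\tO(s^{-1/2})$. Changing variables from
$\sigma$ to $Z$, we obtain $R=rG\psi(X)+L\,\tO(s^{-1})$, where
\[
\psi(X)=-\int_0^X(X-Z)\,\frac{n(Z)}{Z}\,dZ=X-(1+2X)\ln(1+X).
\]
Therefore, for $|y|\le s^2$,
\begin{equation}\label{prof}
\frac Gv=\frac{1+\tO(s^{-1})}{1+y^2}-r\,\frac{\psi(y^2)}{(1+y^2)^2}.
\end{equation}
We use the classical integrals
\[
\int_{\mathbb R}\frac{y^2\,dy}{(1+y^2)^2}=\frac\pi2,\qquad
\int_{\mathbb R}\frac{\ln(1+y^2)}{1+y^2}\,dy=2\pi\ln2,\qquad
\int_{\mathbb R}\frac{\ln(1+y^2)}{(1+y^2)^2}\,dy=\pi\ln2-\frac\pi2 .
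\]
They give $\int_{\mathbb R}\psi(y^2)(1+y^2)^{-2}dy=-3\pi\ln2$, so that
\[
J_a=\pi\big(1+3r\ln2+\tO(s^{-1})\big).
\]
By \eqref{ab} and \eqref{first}, this expansion holds for every $J_b$ with the
same $r$. Since $\mu+2\nu=4r+\tO(s^{-1})$, equation \eqref{close} becomes
\begin{equation}\label{second}
\eta=r-kr^2+\tO(s^{-3/2}),\qquad k=4+6\ln2 .
\end{equation}

\noindent\emph{Step 6: The rate.}
We insert \eqref{first} and \eqref{second} in \eqref{munu}:
\[
\mu=2r-(2k+4)r^2+\tO(s^{-3/2}),\qquad\nu=r-(k-1)r^2+\tO(s^{-3/2}).
\]
For $q=1/r$, equation \eqref{r} now reads
$\dot q=6r-12(k+1)r^2+\tO(s^{-3/2})$. Hence
$\frac d{ds}(q+2k+2)^2=12+\tO(s^{-1})$, and
\[
q=\sqrt{12s}-2k-2+o(1).
\]
It follows that
\[
\nu-\frac{\dot q}6=(k+3)r^2+\tO(s^{-3/2})=\frac{k+3}{12s}+\tO(s^{-3/2}).
\]
The error is integrable, so
\begin{equation}\label{Y}
Y\sim C\,s^{\frac7{12}+\frac{\ln2}2}e^{\sqrt{s/3}},\qquad
\Phi\sim\frac{rY^2}{C_a}\sim C'\,s^{\frac23+\ln2}e^{2\sqrt{s/3}},
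\end{equation}
with $C,C'>0$. By Step 2, \eqref{mono} and \eqref{ab}, we have
$g=G(1+O(s^{-2}))$. Together with $-G'\sim Y$, this proves item (i).

\medskip
\noindent\emph{Step 7: The profiles.}
Up to factors $1+O(s^{-1/2})$, we have
\[
m\,\cC=gI=\frac{\pi\ell_a}{\omega_a},\qquad
\frac{\lambda\tau^2}{\gamma^2\cC^2m^3}=\eta=(12s)^{-1/2}.
\]
Hence $\ell_a=\omega_a\ell\,(1+O(s^{-1/2}))$. Now \eqref{inter} follows from
\eqref{tail} and \eqref{prof}. The factor $\varepsilon$ in $\ell$ appears when
the time scaling is undone.

For the final profile, let $d\to0$. Let $\hat\tau$ and $\hat s$ correspond to
the time $\hat t$ of Step 2, so that $\hat\tau=d^{2+o(1)}$. We have
\[
D(T)-D(\hat t)=\hat\tau D'(t_x)+\int_{t_x}^T\min(\tau,\hat\tau)\,D''\,dt .
\]
Here $|D'(t_x)|\le Cd^{2/5}$ by \eqref{tx}, and
$|D''|\le C\eta\tau^{-2}\min(L,G)+O^*(1)$ by \eqref{eqD} and \eqref{RL}. Since
$\eta\to0$, the right-hand side is $o(L(\hat t))$. Thus
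\[
v(x,T)=D(T)\sim\tfrac12c_a\Phi(\hat t)\,d^2 .
\]
From $d=\ell_a(\hat t)$ and \eqref{Y} we get
$2|\ln d|=\hat s+\sqrt{\hat s/3}+O(\ln\hat s)$. Therefore
$\sqrt{\hat s}=\sqrt{2|\ln d|}-\frac1{2\sqrt3}+o(1)$. Inserting this in
\eqref{Y} gives \eqref{final}.\qed

\appendix

\section{Non-grazing solutions are trapped}\label{appA}

We prove Proposition \ref{enter}. Throughout this appendix $g\ge c\tau$. The
main task is to bound $\eta_*$. We distinguish two cases, according to whether
the force is integrable along the backward light cone of some touch-down point.

\begin{lemma}\label{A1}
If $\cL[F](a,T)<\infty$ for some $a\in K$, then $\alpha=o(\tau)$, and hence
$\eta_*\to0$.
\end{lemma}

\begin{proof}
By \eqref{b1} and $g\ge c\tau$, we have $v(x,t')\le Cv(x,t)$ for $t'\ge t$, and
so $\alpha(t')\le C\alpha(t)$. In this proof we use $\tau$ as the time
variable. The function
$A(\tau)=\sup_{\tau'\le\min(\tau,\tau_0)}\alpha(\tau')$ is nondecreasing and
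comparable to $\alpha$. By \eqref{b3}, $g(\tau)^3\ge c\tau^2A(\tau/2)$.

Suppose that $\limsup_{\tau\to0}A(\tau)/\tau>0$. Then there are arbitrarily
small $\rho$ such that $N=(A(\rho)/\rho)^{1/3}\ge c$ and
$A(\tau)\le CN^3\tau$ for $\tau\ge\rho$. Indeed, this is clear if
$A(\tau)/\tau$ is bounded, and otherwise we take the points where this ratio
reaches a new maximum as $\tau$ decreases. For such $\rho$,
\begin{equation}\label{Ag}
A(\tau)\le CN^3\tau,\qquad g(\tau)^{-2}\le CN^{-2}\rho^{-2/3}\tau^{-4/3}
\qquad\text{for }\tau\ge2\rho .
\end{equation}
Let $p(\tau)=v(a+\tau,\tau)$ and $0\le h\le4\rho$. On the characteristic
$x=a+\tau-h$ we have $v\ge c\,p(\tau-h)$. We use this for $\tau\ge6\rho$, and
\eqref{Ag} for $\tau\le6\rho$:
\[
\int_{2\rho}^{\tau_0}F(a+\tau-h,\tau)\,d\tau
\le CN+C\cL[F](a,T)
+C\int_{2\rho}^{\tau_0}\frac{A(\tau+h)-A(\tau)}{g(\tau)^2}\,d\tau .
\]
The integral of $A(\tau+h)-A(\tau)$ over a dyadic interval $[\xi,2\xi]$ is at
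most $hA(2\xi+h)$. By \eqref{Ag}, this interval contributes at most
$CN(\rho/\xi)^{1/3}$. So the right-hand side is at most $CN$. The same holds
for the other family of characteristics. Hence $|v_t|+|v_x|\le CN$ on the base
of the cone $\{|x-a|\le\tau\le2\rho\}$.

Since $v$ vanishes at the tip of this cone, there is a first time at which
$v\le N\rho$ somewhere in it. Before that time $F\le CN/\rho$ in the cone, so
the bound $|v_t|+|v_x|\le CN$ persists there. It follows that $v\le CN\rho$ on
the base, and then $p\le CN\rho$ on $[\rho,2\rho]$. Thus
$\int_\rho^{2\rho}\alpha p^{-2}\,d\tau\ge cN\ge c'$ for arbitrarily small
$\rho$. This contradicts $\cL[F](a,T)<\infty$.
\end{proof}

\begin{lemma}\label{A2}
If $\cL[F](a,T)=\infty$ for all $a\in K$, then
$\limsup_{t\to T}\eta_*\le\frac23$.
\end{lemma}

\begin{proof}
\emph{Step 1: The velocity is large.}
In this proof $V=-v_t$. We have $V\ge\cL[F]-C$. As $t_2\uparrow T$, the
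continuous functions $\cL[F\mathbf 1_{\{t<t_2\}}]$ increase to infinity on
$K\times\{T\}$, and they do so uniformly by compactness. So $V\to\infty$ as
$(x,t)$ approaches $K\times\{T\}$. In particular $Y_*\to\infty$. Moreover, we
can choose $\delta>0$, and $t_3$ close to $T$, such that
\begin{equation}\label{V}
V\ge1+\cL[F\mathbf 1_{\{t>t_3\}}]\quad\text{in }
\cR=\{t_3\le t<T,\ \dist(x,K)\le\delta+\tau\}.
\end{equation}
For $t\ge t_3$, $v$ is bounded below outside $\cR$. So
$I'=\int_\Omega Vv^{-2}\,dx\ge-C$, and $\alpha'\le C_1\alpha$ for some $C_1>0$.
With $\varphi=e^{C_1t}/\alpha$, both $\varphi$ and $\varphi\alpha$ are
nondecreasing.

\smallskip
\noindent\emph{Step 2: A bound on the curvature.}
Let $(x,t)\in\cR$ and $t_3\le\bar t\le t$. Let $\mathbf 1$ be the indicator
function of $[t_3,\bar t]$, and $\bar F=\alpha(\bar t)/g(\bar t)^2$. We have
\[
P\varphi V=\varphi\alpha\,\partial_t(v^{-2})-\kappa^2\varphi v_t
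\le\partial_t(\varphi F)-\kappa^2\varphi v_t .
\]
We integrate along the vertical lines of the backward cone of $(x,t)$. If $t_3$
is close enough to $T$, we obtain
\begin{equation}\label{sup}
\cD[\mathbf 1P\varphi V](x,t)
\le\varphi(\bar t)\big(\tfrac12+\cL[\mathbf 1F](x,t)+(t-\bar t)\bar F\big).
\end{equation}
For $\bar t=t$, the right-hand side is at most $\varphi(V-\frac12)$, by
\eqref{V}. Lemma \ref{comp}(i), started at $t_3$, gives for some large $C_2$
\begin{equation}\label{semi}
v_{xx}\le C_2\varphi V\qquad\text{in }\cR .
\end{equation}

Suppose now that $\eta_*(\bar t)\ge\frac23$ along a sequence $\bar t\to T$. In
the rest of the proof, $\alpha,g,\tau,\varphi$ are taken at time $\bar t$, and
$x$ is a minimum point of $v(\cdot,\bar t)$. Since
$\alpha/\tau=\eta_*Y_*^3\to\infty$, we have $\varphi\tau\to0$.

\smallskip
\noindent\emph{Step 3: The past.}
On the segment $\{x\}\times[\bar t-200\tau,\bar t]$, Step 1 and \eqref{semi}
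give
\[
V_t\ge(1-o(1))\,\alpha v^{-2}-C\varphi V .
\]
If $v\ge10g$ at the start of the segment, we multiply by $2V$ and integrate.
This gives
\begin{equation}\label{Vlow}
V(x,\bar t)^2\ge\big(\tfrac95-o(1)\big)\,\alpha/g .
\end{equation}
Otherwise $v\le10g$ on the whole segment, and
$V(x,\bar t)\ge(2-o(1))\tau\alpha/g^2$. Since $\eta_*\ge\frac23$, we get
\eqref{Vlow} again.

\smallskip
\noindent\emph{Step 4: The future.}
Let $h=(2g^3/(3\alpha))^{1/2}\le\tau$, so that $h^2\bar F=\frac23g$. For
$t\ge\bar t$, let $\bar v$ be the free wave with the data of $v$ at time
$\bar t$, and let $\bar V=-\bar v_t$. This amounts to switching off the source
at time $\bar t$. So, as in \eqref{V}, $\bar V\ge1+\cL[\mathbf 1F]$. By
\eqref{sup} and \eqref{semi}, on $\{x\}\times[\bar t,\bar t+h)$,
\[
-\bar V_t=\bar v_{xx}\le C+C_2\cD[\mathbf 1P\varphi V]
\le C\varphi\,(\bar V+h\bar F).
\]
Since $\varphi h\to0$, this gives
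$\bar V\ge(1-o(1))V(x,\bar t)-o(h\bar F)$ on the segment. Also
$v\le\bar v+Ch^2$ there, because $\Box v\le C$. With \eqref{Vlow} and
$h^2=o(g)$, we reach
\[
v(x,\bar t+h)\le\big(1-\sqrt{6/5}+o(1)\big)g<0,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{enter}]
By Lemmas \ref{A1} and \ref{A2}, the right-hand side of \eqref{ric} is
eventually at most $\frac75<\frac45+(\frac45)^2$. So eventually
$\mu_*\le\frac45$, and $\Phi_*\le C\tau^{-4/5}$. By H\"older continuity,
$g\le C\tau^{1/2}$. Hence there are points of differentiability $t_1\to T$ at
which $-g'\ge\frac9{20}Y_*$, since otherwise $g\ge c\tau^{9/20}$. At these
times $W\ge\frac1{20}Y_*\Phi_*^{-1/2}$. Thus $W>0$ and
$W^2/g\ge cY_*\tau^{-1/5}\to\infty$.
\end{proof}

\section{Preparation of initial data}\label{appB}

We prove Proposition \ref{dense}. Consider a non-grazing solution in case (A),
and let $a\in K$. We send two thin wave packets to the point $(a,T)$.

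\medskip
\noindent\emph{Step 1: The perturbation.}
Fix an even smooth function $\chi$, supported in $[-1,1]$, with $\chi(0)=1$ and
$0\le\chi(y)\le1-y^2$ on $[-1,1]$. Fix a small $\zeta>0$. For $\rho\to0$,
consider the free wave
\[
z(x,t)=-\frac{\zeta\rho^3}2\sum_\pm\chi\Big(\frac{x-a\pm\tau}{\rho}\Big).
\]
We add its Cauchy data to those of $v$ at time $t_0$. This changes $I(t_0)$ and
$I'(t_0)$ by $O(\rho^4)$; for $I'$, integrate by parts. We restore both values
by adding multiples of a fixed bump function, of size $O(\rho^4)$, to the two
components of the data. The new data are then compatible, and their distance to
the old ones in $C^3\times C^2$ is $O(\zeta)$.

Let $\tilde v$ be the new solution. By backward continuous dependence, its data
at time $0$ are as close as we like to those of $v$, provided $\zeta$ is small.
By Proposition \ref{trap} it is non-grazing. It remains to show that $\tilde v$
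is in case (B) for small $\rho$. Suppose instead that it is in case (A) along a
sequence $\rho\to0$.

\medskip
\noindent\emph{Step 2: The error.}
Let $e=\tilde v-v-z$ and $\xi=\min(T,\tilde T)-t$. By Propositions \ref{trap}
and \ref{curv}(i), we have $v,\tilde v\ge c\xi$ and
$F,\tilde F\le C\xi^{-3/4}$, uniformly in $\rho$. Since $|z|\le\rho^3$ and
$\int|z|\,dx\le C\rho^4$,
\[
\Big|\ln\frac{\tilde v}v\Big|\le\frac{C}{\xi}\,(|e|+|z|),\qquad
\Big|\ln\frac{\tilde\alpha}\alpha\Big|\le2\Big|\ln\frac{\tilde I}I\Big|
\le\frac C\xi\big(\|e\|_\infty+\rho^3\min(1,\rho/\xi)\big).
\]
Now $\Box e=\kappa^2(e+z)+F-\tilde F$, and
$|F-\tilde F|\le C\xi^{-3/4}|\ln(\tilde F/F)|$. D'Alembert's formula, with odd
reflection at $\partial\Omega$, gives
\[
\|e(t)\|_\infty\le C\rho^4
+C\int_{t_0}^t\xi^{-3/4}\big(\|e\|_\infty+\rho^3\min(1,\rho/\xi)\big)\,dt' .
\]
By Gronwall's lemma, $|e|\le C\rho^{13/4}$ up to time $\min(T,\tilde T)$.

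\medskip
\noindent\emph{Step 3: The contradiction.}
We have $v\ge c\tau$ and $v(a,t)\le C\tau$. Since $\tilde v=v+z+e$, it follows
that $c\zeta\rho^3\le T-\tilde T\le C\zeta\rho^3$. Then
\[
z(x,\tilde T)=-\zeta\rho^3\chi\big((x-a)/\rho\big)+O(\rho^5),
\]
and all the zeros of $\tilde v(\cdot,\tilde T)$ lie in $(a-\rho,a+\rho)$.

For $|x-a|\le2\rho$, let $D=v(x,\cdot)-v(a,\cdot)$. By \eqref{vx},
$|D'(T-\rho)|\le C\rho^{1/2}$. By \eqref{vert}, $|D''|\le C\tau^{-3/4}$. So
$|D'|\le C\rho^{1/4}$ for $\tau\le\rho$. Since $D(T)\ge0$, we get
$D(\tilde T)\ge-C\rho^{13/4}$. As $\tilde v(a,\tilde T)\ge0$, we conclude that
\begin{equation}\label{dent}
\tilde v(x,\tilde T)\ge\zeta\rho\,\min(|x-a|,\rho)^2-C\rho^{13/4}
\qquad\text{for }|x-a|\le2\rho .
\end{equation}
On the other hand, \eqref{flat} holds at some zero $\tilde a$ of
$\tilde v(\cdot,\tilde T)$, with uniform constants. One of the two points
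$x=\tilde a\pm\rho^{11/10}$ is at distance at least $\rho^{11/10}$ from $a$. At
that point, \eqref{flat} and \eqref{dent} give
$\zeta\rho^{16/5}\le C\rho^{13/4}$. This is false for small $\rho$, and the
first claim is proved.

\medskip
\noindent\emph{Step 4: A single touch-down point.}
Assume that $\Omega$ is centered at $0$, and fix a small $\rho_0>0$. For small
$\delta>0$, take even data with
\[
v(x,0)=\delta+x^2,\qquad v_t(x,0)=-1\qquad\text{for }|x|\le\rho_0,
\]
with $v(x,0)\ge\rho_0^2$ elsewhere, and with energy bounded independently of
$\delta$. We can make them compatible. Indeed, their second derivatives on
$\partial\Omega$ can be prescribed by a change which is small in $C^1$, after
which $I(0)$ and $I'(0)$ are restored as in Step 1, away from
$[-\rho_0,\rho_0]$.

By H\"older continuity, $v\ge c$ for $|x|\ge\rho_0/2$, during a time
independent of $\delta$. In the triangle $|x|\le\rho_0-t$ we have
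$v_t\le-1+Ct$. So for small $\delta$ we get $T\le2\delta$ and $g\ge\tau/2$. The
solution is non-grazing, and we may take $t_0=0$.

In the triangle, $v_x$ is odd and $v_x=v_x^0+\cD[Pv_x]$, with $v^0_x=2x$. On
odd functions, $\cD$ acts in $\{x\ge0\}$ with a nonnegative kernel. Hence
$v_x\ge0$ for $x\ge0$, and $K$ is an interval containing $0$. In case (B), $K$
is finite, so $K=\{0\}$. In case (A), we apply Steps 1--3 with $a=0$ and an
even bump function. The new solution is even and is in case (B). Its free part
satisfies $\tilde v^0_{xx}\ge1$ in the triangle, so the same argument shows
that it touches down only at $0$.\qed

\begin{thebibliography}{99}

\bibitem{B} M.~Boughrara, \emph{Profile of a touch-down solution to a nonlocal
MEMS model with critical parameters}, arXiv:2511.06910.

\bibitem{CF} L.~A. Caffarelli and A.~Friedman, \emph{Differentiability of the
blow-up curve for one dimensional nonlinear wave equations}, Arch. Rational
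Mech. Anal. 91 (1985).

\bibitem{CL} P.~H. Chang and H.~A. Levine, \emph{The quenching of solutions of
semilinear hyperbolic equations}, SIAM J. Math. Anal. 12 (1981).

\bibitem{DZ} G.~K. Duong and H.~Zaag, \emph{Profile of a touch-down solution to
a nonlocal MEMS model}, Math. Models Methods Appl. Sci. 29 (2019);
arXiv:1811.11483.

\bibitem{GHL} H.~Gimperlein, R.~He and A.~A. Lacey, \emph{Quenching for a
semi-linear wave equation for MEMS}, arXiv:2210.14821.

\bibitem{GH} J.-S. Guo and B.~Hu, \emph{Quenching rate for a nonlocal problem
arising in the micro-electro mechanical system}, J. Differential Equations 264
(2018).

\bibitem{GHW} J.-S. Guo, B.~Hu and C.-J. Wang, \emph{A nonlocal quenching
problem arising in a micro-electro mechanical system}, Quart. Appl. Math. 67
(2009).

\bibitem{GHu} J.-S. Guo and B.-C. Huang, \emph{Hyperbolic quenching problem
with damping in the micro-electro mechanical system device}, Discrete Contin.
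Dyn. Syst. Ser. B 19 (2014).

\bibitem{KLNT1} N.~I. Kavallaris, A.~A. Lacey, C.~V. Nikolopoulos and D.~E.
Tzanetis, \emph{A hyperbolic non-local problem modelling MEMS technology},
Rocky Mountain J. Math. 41 (2011).

\bibitem{KLNT2} N.~I. Kavallaris, A.~A. Lacey, C.~V. Nikolopoulos and D.~E.
Tzanetis, \emph{On the quenching behaviour of a semilinear wave equation
modelling MEMS technology}, Discrete Contin. Dyn. Syst. 35 (2015).

\bibitem{MZ} F.~Merle and H.~Zaag, \emph{Reconnection of vortex with the
boundary and finite time quenching}, Nonlinearity 10 (1997).

\bibitem{PT} J.~A. Pelesko and A.~A. Triolo, \emph{Nonlocal problems in MEMS
device control}, J. Engrg. Math. 41 (2001).

\bibitem{RS} P.~Rapha\"el and R.~Schweyer, \emph{On the stability of critical
chemotactic aggregation}, Math. Ann. 359 (2014).

\end{thebibliography}
\end{document}
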